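\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\textup{\textsc{Resolve}}}
\newcommand{\Des}{\textup{\textsc{Descend}}}

\begin{document}

\title{Quasi-Polynomial Bounds on Stalling for\\ Dantzig and Steepest-Edge Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized rule for breaking ties in the ratio test of the simplex method. The entering variable is chosen by a conventional pricing rule, such as Dantzig's or steepest edge. On an integer matrix with $n$ columns, circuit imbalance $\kappa$, and largest subdeterminant $\Delta$, the method then spends $(n\kappa\log 2\Delta)^{O(\log 2r)}$ pivots in expectation at any vertex with $r$ degenerate rows. The bound does not depend on the right-hand side or on the costs. To our knowledge, no subexponential bound was known for these pricing rules even on general totally unimodular matrices. It follows that the iteration bound of Kitahara and Mizuno holds without their nondegeneracy assumption, up to a factor that is quasi-polynomial on well-conditioned matrices.

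The rule is a variant of Wolfe's recursive perturbation method. The analysis shows that a random right-hand side leaves at most half of the rows nearly degenerate, simultaneously in all bases, so that the recursion has logarithmic depth. If a feasibility tolerance is allowed, the same argument bounds the length of the entire run for an arbitrary right-hand side.
\end{abstract}

\section{Introduction}

This paper bounds the number of degenerate pivots that the simplex method needs under its standard pricing rules. We consider the linear program
\begin{align}
\min\ c^\top x\quad\text{s.t.}\quad Ax=b,\ x\ge 0, \label{eq:LP}
\end{align}
where $A\in\R^{m\times n}$ has rank $m$ and $1\le m<n$.

At a degenerate vertex, several variables may tie to leave the basis, and a pivot need not change the solution. Cycling can be prevented by perturbation or by lexicography \citep{Charnes,DOW}. These devices guarantee finiteness only. The method may still \emph{stall}, that is, pass through a very long sequence of bases of one vertex.

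Stalling limits the known worst-case guarantees for Dantzig's rule. Let $\rho$ be the ratio of the largest to the smallest positive entry over all basic feasible solutions of \eqref{eq:LP}. Extending \citet{Ye}, \citet{KM} show that Dantzig's rule visits at most
\begin{align}
n\lceil m\rho\ln(m\rho)\rceil \label{eq:KM}
\end{align}
distinct vertices. This counts pivots only if the program is nondegenerate. However, the combinatorial programs for which $\rho$ is small are typically very degenerate. Weighted stable set in a bipartite graph, for example, has $\rho=1$, and a single vertex can have exponentially many bases. For network flow problems, \citet{Orlin} proves that Dantzig's rule with lexicographic tie-breaking makes polynomially many consecutive degenerate pivots. Beyond networks, it has to our knowledge remained open whether any choice of the leaving variable prevents exponential stalling under Dantzig's rule, even if $A$ is totally unimodular.

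Our first result is that such a choice exists whenever $A$ is well conditioned. We give a randomized tie-breaking rule under which the expected number of pivots at a vertex with $r$ degenerate rows is
\begin{align}
(n\kappa\log 2\Delta)^{O(\log 2r)}. \label{eq:main}
\end{align}
Here $\kappa$ bounds the entries of the simplex tableaux, and $\Delta$ bounds the subdeterminants of the integer matrix $A$. For totally unimodular matrices, \eqref{eq:main} is $n^{O(\log n)}$ for all real $b$ and $c$. The rule never overrides the pricing and needs no knowledge of an improving direction or of the optimum. It applies to Dantzig's rule, to steepest edge, and to any pricing that selects a reduced cost within a polynomial factor of the most negative one.

Our second result concerns programs in which $\rho$ is large. Dantzig's rule can then need exponentially many pivots even on networks \citep{Zadeh}. We show that this cannot happen if the ratio test also regards values below a feasibility tolerance as ties. The expected length of the whole run is then at most \eqref{eq:main}, with $r=m$, times the ratio of the size of the feasible region to the tolerance.

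Both bounds are quasi-polynomial rather than polynomial, and both are uninformative if $\kappa$ is exponentially large. We do not prove an anti-stalling result for arbitrary matrices, where leaving a degenerate vertex is as hard as linear programming itself \citep{Megiddo}.

\medskip
\textbf{Relation to existing literature.}
The best general bounds on degenerate pivots are due to \citet{KS}, who extend a result of \citet{KP} for totally unimodular matrices. They leave any non-optimal vertex after at most $n-m-1$ degenerate pivots. \citet{BKS} and \citet{Sanita} obtain further short pivot sequences, in particular for $0/1$ polytopes. These bounds are far smaller than ours, but they answer a different question, because the constructions choose the entering variable themselves. In the rule of Kukharenko and Sanit\`a this choice is guided by an improving feasible direction that must be supplied in advance. Finding such a direction is exactly the task that a stalled simplex method has yet to complete. The network rules of \citet{Cunningham} also prescribe the entering variable.

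Other pivot rules are known to be polynomial on well-conditioned programs \citep{DF,DH}, under random perturbation of the data \citep{ST}, or given solver tolerances \citep{BBHK}. These results use a random walk or the shadow vertex rule and do not cover Dantzig's rule or steepest edge. The analogs of \eqref{eq:KM} for steepest edge \citep{TMK,BDL} count only nondegenerate pivots.

Our rule is closest to that of \citet{Wolfe}, who perturbs the degenerate rows virtually and recurses when the perturbed problem is itself degenerate. \citet{RO} choose the perturbation at random, and \citet{Fletcher} combines the method with steepest edge and with a threshold for near-degeneracy. These papers do not establish a subexponential bound. Letting nonbasic variables sit slightly off their bounds, with an occasional reset, is familiar from \citet{Harris} and \citet{GMSW}. Our measure of progress is that of \citet{Orlin} and \citet{KM}. Paying for a union bound with many simultaneous small-ball events is a standard step in the smoothed analysis of local search \citep{ER}. What is new is the use of this step to halve the number of rows at each level of Wolfe's recursion, together with a polynomial bound on the work done at each level.

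\medskip
\textbf{Structure of the paper.}
Section \ref{sec:rule} describes the rule. Section \ref{sec:results} states the bounds, Section \ref{sec:ill} applies them to combinatorial programs, and Section \ref{sec:concl} concludes. Appendix \ref{app:main} proves the bound on stalling. Appendix \ref{app:rest} contains the remaining proofs.

\section{Detailed Description of the Rule}\label{sec:rule}

\subsection{Setup and Notation}

A \emph{basis} is a set $B\subset\{1,\dots,n\}$ of $m$ indices such that $A_B$ is nonsingular. Its tableau and its reduced costs are
\begin{align*}
T^B\equiv A_B^{-1}A,\qquad \bar c^B\equiv c-(T^B)^\top c_B,
\end{align*}
where the rows of $T^B$ are indexed by $B$. We drop the superscript when $B$ is the current basis. For $j\notin B$, the edge direction $d^j$ has entry $1$ at $j$, entries $-T_{ij}$ at $i\in B$, and zeros elsewhere. Because $Ad^j=0$,
\begin{align}
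(\bar c^{B'})^\top d^j=c^\top d^j=\bar c_j\qquad\text{for every basis }B'. \label{eq:cost}
\end{align}
We say that $i\in B$ \emph{blocks} $j$ if $T_{ij}>0$.

For $\kappa\ge1$, call a basis \emph{$\kappa$-bounded} if no entry of its tableau exceeds $\kappa$ in absolute value. The smallest $\kappa$ for which all bases are $\kappa$-bounded is the circuit imbalance $\kappa_A$ \citep[see][]{ENV}. It equals $1$ if $A$ is totally unimodular.

Whenever the method arrives at a basis with $\bar c\ge0$, it halts. At any other basis, a \emph{pricing rule} names a column $j$ with $\bar c_j<0$. The current basis $B$ and the current column $j$ are shared by all procedures below. To \emph{pivot on} an index $i$ that blocks $j$ is to replace $B$ by $(B\setminus\{i\})\cup\{j\}$ and then either to halt or to obtain a new $j$ from the pricing rule.

\subsection{Why the Perturbation is Recursive}

This subsection is informal. Consider a vertex with $r$ degenerate rows, and suppose that $\kappa_A$ is small. The classical remedy is to ignore the other rows, to assign random virtual values in $[0,1]$ to the degenerate ones, and to run the ratio test on these values. If every basic virtual value stayed above some $\delta>0$, each pivot would make progress proportional to $\delta$.

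Up to factors polynomial in $n$ and $\kappa_A$, a given row of a given basis has a value below $\delta$ with probability $\delta$. However, the bases visited depend on the random values, and there may be nearly $n^r$ bases. A union bound therefore excludes small values only if $\delta$ is exponentially small.

We ask for less. In a given basis, more than $r/2$ rows are small with probability roughly $\delta^{r/2}$. The union bound becomes
\begin{align}
n^r\delta^{r/2}=(n^2\delta)^{r/2}, \label{eq:heur}
\end{align}
which is small for an inverse polynomial $\delta$. Thus the perturbed problem may be nearly degenerate at every step, but never in more than half of its rows. When a small row blocks the entering column, we treat all small rows as degenerate and resolve them by a recursive call with fresh random values. Each level of the recursion makes polynomially many steps, and there are at most $1+\log_2r$ levels.

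The recursive call leaves the values of its caller unchanged, so some nonbasic variables acquire small positive values. Rounding these to zero after every call would shift the right-hand side by more than the argument behind \eqref{eq:heur} can absorb. We round them only when the reduced cost of the entering column has halved since the last rounding. This happens polynomially often, and it is what makes the bound independent of $c$.

\subsection{The Recursive Ratio Test}

The procedure $\Des(F,x^0,\tau,h)$ has four arguments: a set $F\subseteq B$ of \emph{protected} indices, which may not leave the basis; a vector $x^0\ge0$ supported on $B$; a threshold $\tau>0$; and a cap $h$. It maintains its own vector $x\in\R^n$ and its own reference value $\pi$. Its three steps are labeled S (screen), T (truncate), and P (pivot).

\medskip
\noindent\underline{\textbf{Initialization:}} Set $x=x^0$ and $\pi=+\infty$.

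\medskip
\noindent\underline{\textbf{S-step:}} Let $D\equiv\{i\in B\setminus F:x_i\le\tau\}$. If $|D|>h$, \emph{abort}. Otherwise, if some member of $D$ blocks $j$, call $\Res(D)$, defined below. This call changes $B$ and $j$ but not $x$. If now no member of $B\setminus F$ blocks $j$, \emph{return}.

\medskip
\noindent\underline{\textbf{T-step:}} If $|\bar c_j|\le\pi/2$, set $\pi=|\bar c_j|$ and set $x_k=0$ for all $k\notin B$. We call this a \emph{truncation}.

\medskip
\noindent\underline{\textbf{P-step:}} Compute
\begin{align}
\theta\equiv\min\{x_i/T_{ij}:i\in B\setminus F,\ T_{ij}>0\}. \label{eq:ratio}
\end{align}
Replace $x$ by $x+\theta d^j$, pivot on an index that attains the minimum, and go to the S-step.

\medskip
The procedure $\Res(R)$ takes a nonempty set $R\subseteq B$ and depends on a positive integer $K$. It fixes $F\equiv B\setminus R$ and $r\equiv|R|$, and then repeats the following attempt.

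\medskip
\noindent\underline{\textbf{Attempt:}} With $B$ the current basis, draw $u_i$ independently and uniformly from $\{1,\dots,K\}$ for $i\in B\setminus F$. Set the other entries of $u\in\R^n$ to zero. Run $\Des(F,u,1,r/2)$. If it returns, $\Res$ returns. If it aborts, a new attempt starts from the basis that has been reached.

\medskip
The \emph{simplex method with recursive tie-breaking} works as follows. On arriving at a degenerate vertex, it calls $\Res(R)$, where $R$ is the set of basic variables that equal zero. When the call returns, or if the vertex is nondegenerate, it performs the ordinary ratio test for the current column.

\subsection{Choice of the Tuning Parameter}

The only tuning parameter is $K$. A larger $K$ makes aborts rarer, but permits steps that are shorter relative to the perturbation. The choice depends on how many orders of magnitude the reduced costs can occupy. Call $\pi_1,\dots,\pi_\ell$ a \emph{halving sequence} if $\pi_{k+1}\le\pi_k/2$ for all $k<\ell$ and each $\pi_k$ is the absolute value of a negative reduced cost of some basis. Let $L\ge1$ be an integer that bounds the length of all halving sequences. We take any integer
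\begin{align}
K\ge200\,n^4\kappa^2L. \label{eq:K}
\end{align}
If $A$ is an integer matrix whose $m\times m$ minors are at most $\Delta$ in absolute value, Lemma \ref{lem:L} shows that
\begin{align}
L=\lceil 2n\log_2^2(4n\Delta)\rceil \label{eq:L}
\end{align}
is valid for every $c\in\R^n$. We assume exact arithmetic and have not optimized the constants.

\section{Theoretical Results}\label{sec:results}

\subsection{The Length of a Stall}

We impose one condition on the pricing rule.

\begin{assumption}\label{as:price}
There is $\beta\in(0,1]$ such that, at every $\kappa$-bounded basis, the column $j$ that is named satisfies $\bar c_j\le\beta\min_k\bar c_k$. The choice may depend on the whole past, including all numbers drawn so far, but not on future draws.
\end{assumption}

For $r\ge1$, write
\begin{align*}
H(r)\equiv(K^2/\beta)^{1+\log_2r}.
\end{align*}

\begin{theorem}\label{thm:stall}
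Suppose that Assumption \ref{as:price} and \eqref{eq:K} hold. Let the simplex method with recursive tie-breaking arrive at a vertex at which $r\ge1$ basic variables equal zero.
\begin{enumerate}
\item[(I)] Every pivot made during the call to $\Res$ is a degenerate simplex pivot of \eqref{eq:LP} on the column named by the pricing rule. If the call returns, the ensuing ratio test either yields a strictly better vertex or shows that \eqref{eq:LP} is unbounded.
\item[(II)] Let $N$ be the number of pivots made until the call returns, the method halts at an optimal basis, or a basis is reached that is not $\kappa$-bounded. Then
\begin{align*}
E[N]\le H(r)-1.
\end{align*}
\end{enumerate}
\end{theorem}

If $\kappa\ge\kappa_A$, the third possibility in (II) does not arise. For smaller $\kappa$ the theorem still applies, and it says that a long stall must pass through an ill-conditioned basis.

Dantzig's rule satisfies Assumption \ref{as:price} with $\beta=1$. Steepest edge minimizes $\bar c_j/\|d^j\|_p$ for some $p\in[1,\infty]$. At a $\kappa$-bounded basis, $1\le\|d^j\|_p\le n\kappa$, so it satisfies the assumption with $\beta=1/(n\kappa)$. In both cases, the smallest $K$ allowed by \eqref{eq:K} and \eqref{eq:L} gives \eqref{eq:main}.

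The conclusion is not a property of the pricing alone. Take the network example of \citet{Zadeh}, in standard form, and replace its right-hand side by zero. Each pivot of the original run remains a legal pivot for Dantzig's rule, and all of them are now degenerate. A poor choice of leaving variables therefore stalls exponentially long even when $\kappa_A=\beta=1$.

Combining Theorem \ref{thm:stall} with the argument of \citet{KM} bounds the total number of pivots.

\begin{corollary}\label{cor:KM}
Suppose that Assumption \ref{as:price} and \eqref{eq:K} hold with $\kappa\ge\kappa_A$, that \eqref{eq:LP} has an optimal solution, and that $b\ne0$. From any feasible basis, the simplex method with recursive tie-breaking reaches an optimal basis after an expected number of pivots of at most
\begin{align*}
\Big(1+n+\frac{nm\rho}{\beta}\ln(m\rho)\Big)H(m).
\end{align*}
\end{corollary}

If $b=0$, there is only one vertex and Theorem \ref{thm:stall} applies directly.

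\subsection{The Length of a Run with a Feasibility Tolerance}

The procedure $\Des$ can also be applied to the actual solution in place of a virtual one. Given a feasible basis with basic solution $x^0$, and a tolerance $\varepsilon>0$, the \emph{$\varepsilon$-tolerant method} is the call
\begin{align*}
\Des\big(\emptyset,\,x^0,\,\varepsilon/(L+1),\,m\big).
\end{align*}
It outputs the final basis and the point $y=x+s$, where $s\in\R^n$ is the total amount removed from $x$ by truncations.

\begin{theorem}\label{thm:tol}
Suppose that Assumption \ref{as:price} and \eqref{eq:K} hold with $\kappa\ge\kappa_A$, and that every feasible point of \eqref{eq:LP} has $\ell_1$-norm at most $X$. Let $0<\varepsilon\le X$. Then the $\varepsilon$-tolerant method outputs a basis $B$ and a feasible point $y$ such that
\begin{align}
\bar c^B\ge0\qquad\text{and}\qquad y_k\le\varepsilon\ \text{ for all }k\notin B. \label{eq:output}
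\end{align}
Its expected number of pivots is at most
\begin{align*}
\frac{6L^2\kappa X}{\beta\varepsilon}\,H(m).
\end{align*}
\end{theorem}

By \eqref{eq:output}, $B$ is an optimal basis of a program in which the lower bounds are raised by at most $\varepsilon$. The bound does not involve $\rho$ or the costs. If the bounds of the variables are subject to random noise, the method solves the program exactly with high probability.

\begin{corollary}\label{cor:smooth}
Let $b=b^0+A\xi$, where $\xi_1,\dots,\xi_n$ are independent with densities bounded by $\phi$. Suppose that the program is feasible and satisfies the conditions of Theorem \ref{thm:tol} for almost every $\xi$. Let $\alpha\in(0,1)$ and $\varepsilon=\min\{X,\alpha/(n^2\kappa\phi)\}$. With probability at least $1-\alpha$, the dual solution of the output basis is optimal, whichever feasible basis is used to start. On that event, if the primal optimum is unique, the output basis is optimal.
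\end{corollary}

This is a smoothed bound in which neither $A$ nor $c$ is perturbed. Unlike Theorem \ref{thm:stall}, it concerns a ratio test with a tolerance and not the textbook ratio test.

\section{Illustration: Combinatorial Linear Programs}\label{sec:ill}

Throughout this section we take $\kappa=\kappa_A$, with $L$ as in \eqref{eq:L} and the smallest $K$ allowed by \eqref{eq:K}.

Let $A$ be totally unimodular. Then $\kappa_A=\Delta=1$ and $K=O(n^5\log^2n)$. Under Dantzig's rule or steepest edge, every stall has expected length $n^{O(\log n)}$. If $b$ is a nonzero integer vector, then $\rho\le\|b\|_1$, and Corollary \ref{cor:KM} gives
\begin{align*}
\|b\|_1\ln(2\|b\|_1)\cdot n^{O(\log n)}
\end{align*}
expected pivots in total. This covers the usual formulations of bipartite stable set, bipartite vertex cover, and maximum-weight closure, with arbitrary real weights.

If the costs are integers of absolute value at most $C$, each negative reduced cost lies in $[-nC,-1]$. Then \emph{every} pricing rule satisfies Assumption \ref{as:price} with $\beta=1/(nC)$. Stalls have expected length $(nC)^{O(\log n)}$ even if an adversary picks the entering variable.

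For totally unimodular $A$ and arbitrary $b$, \citet{MSD} give a version of Tardos' algorithm that applies Dantzig's rule to at most $2m$ auxiliary totally unimodular programs. They show that these runs visit $O(m^4n^4\log n)$ distinct vertices in total, and they deduce strong polynomiality under the assumption that all auxiliary programs are nondegenerate. By Theorem \ref{thm:stall}, recursive tie-breaking gives $n^{O(\log n)}$ expected pivots without that assumption.

Finally, large subdeterminants are harmless because $\Delta$ enters only through its logarithm. The fractional matching and fractional stable set programs of an arbitrary graph have $\kappa_A\le2$ \citep[see][]{ENV}, and $\log\Delta$ is polynomial in $n$ by Hadamard's inequality. Their vertices are half-integral, so that $\rho\le2$. Corollary \ref{cor:KM} again gives $n^{O(\log n)}$ expected pivots for all real weights.

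\section{Conclusion}\label{sec:concl}

On well-conditioned matrices, the choice of the leaving variable is enough to prevent exponential stalling under Dantzig's rule and steepest edge. A single random perturbation need not keep all basic variables away from zero, but it keeps half of them away from zero in every basis. Repeating it on the remaining rows gives a recursion of logarithmic depth with polynomial work per level. The resulting bounds hold for all right-hand sides and costs. They replace the nondegeneracy assumption in existing analyses of these pricing rules by a quasi-polynomial factor.

\appendix

\section{Analysis of the Recursive Ratio Test}\label{app:main}

Throughout this appendix, the run is stopped as soon as it reaches a basis that is optimal or is not $\kappa$-bounded. Every S-, T-, and P-step therefore starts at a $\kappa$-bounded basis. The P-steps \emph{of} a call to $\Des$ are those it performs itself, excluding the steps of nested calls.

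\subsection{Proof of Theorem \ref{thm:stall}}

\begin{proof}
\textbf{Part (I).} The protected set $F$ of the outermost call is the support of the vertex. By Lemma \ref{lem:inv}(i), every basis met during the call contains $F$. Each such basis represents the same vertex, and its basic variables outside $F$ equal zero. Every pivot enters the column named by the pricing rule and removes an index outside $F$ that blocks it. That index attains the minimum ratio, zero, in \eqref{eq:LP}.

When the call returns, no member of $B\setminus F$ blocks $j$. Hence either some member of $F$ blocks $j$ and the minimum ratio is positive, or $d^j$ is an improving ray.

\textbf{Part (II).} Let $Q(r)$ be the supremum, over all possible pasts, of the conditional expected number of pivots made during a call $\Res(R)$ with $|R|\le r$. Set $Q(0)=0$ and
\begin{align*}
P\equiv L\Big(1+\frac{4n^2\kappa^2K}{\beta}\Big).
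\end{align*}
By Lemma \ref{lem:attempt}(i), an attempt has at most $P$ P-steps, and hence at most $P+1$ S-steps. Each S-step makes at most one nested call, whose argument has at most $\lfloor r/2\rfloor$ elements. Conditioning on the past at the start of each nested call shows that an attempt makes at most $P+(P+1)Q(\lfloor r/2\rfloor)$ pivots in conditional expectation.

By Lemma \ref{lem:attempt}(ii), the $a$-th attempt takes place with probability at most $2^{1-a}$. By induction on $r$, the call therefore ends almost surely. Summing over $a$ gives
\begin{align*}
Q(r)\le2\big[P+(P+1)Q(\lfloor r/2\rfloor)\big],
\end{align*}
and so
\begin{align}
Q(r)+1\le2(P+1)\big(Q(\lfloor r/2\rfloor)+1\big). \label{eq:rec}
\end{align}
By \eqref{eq:K},
\begin{align*}
2(P+1)\le12Ln^2\kappa^2K/\beta\le K^2/\beta.
\end{align*}
Applying \eqref{eq:rec} a total of $1+\lfloor\log_2r\rfloor$ times yields $Q(r)+1\le H(r)$.
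\end{proof}

\subsection{Auxiliary Lemmas for the Proof of Theorem \ref{thm:stall}}

The first lemma records the invariants of $\Des$. Here $s$ denotes the total amount that the truncations of a call have so far removed from its vector $x$.

\begin{lemma}\label{lem:inv}
In a call $\Des(F,x^0,\tau,h)$, the following hold between its steps and throughout its nested calls.
\begin{enumerate}
\item[(i)] $F\subseteq B$, $x_k\ge0$ for all $k\notin F$, and $x_k\le\tau$ for all $k\notin B$.
\item[(ii)] There have been at most $L$ truncations, $A(x+s)=Ax^0$, and $0\le s_k\le L\tau$ for all $k$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iii)] every P-step of the call has $\theta>\tau/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nested call $\Res(D)$ has protected set $F'=B\setminus D\supseteq F$. Protected sets thus grow with the depth of the recursion. Each pivot removes an index outside the protected set of the innermost call, so no index protected by an active call ever leaves the basis.

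The two inequalities hold initially and are preserved by truncation. A P-step keeps $x_k\ge0$ for $k\notin F$ by \eqref{eq:ratio}. It sets the leaving variable to zero and does not change the variables that remain nonbasic. At the start of a nested call, every index outside $F'$ is nonbasic or belongs to $D$, so its value is at most $\tau$. During that call $x$ is unchanged, and only indices outside $F'$ can be nonbasic.

(ii) The successive finite values of $\pi$ form a halving sequence, so there are at most $L$ truncations. By (i), each removes an amount in $[0,\tau]$ from each coordinate. Truncations do not change $x+s$, and P-steps change it by an element of $\ker A$.

(iii) Let $D$ be the set computed in the preceding S-step, and let $F'=B\setminus D$ at that moment. At the end of that step, no member of $B\setminus F'$ blocks $j$. This is the return condition of the nested call if one was made, and it is the reason for not making one otherwise. Every index in \eqref{eq:ratio} therefore lies in $F'\setminus F$ and has $x_i>\tau$. Since $T_{ij}\le\kappa$, the claim follows.
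\end{proof}

The next lemma bounds the work done at one level of the recursion. It is deterministic.

\begin{lemma}\label{lem:steps}
Suppose that $\sum_{k\notin F}x_k\le X$ at the start of every P-step of a call $\Des(F,x^0,\tau,h)$. Then the call has at most $L\big(1+2\kappa X/(\beta\tau)\big)$ P-steps.
\end{lemma}

\begin{proof}
Divide the P-steps into rounds, each beginning with a truncation. Because $\pi=+\infty$ initially, the first P-step is preceded by a truncation. By Lemma \ref{lem:inv}(ii), there are at most $L$ rounds.

Fix a round. Let $z$ be the reduced cost vector at its truncation, and let $\pi$ be the reference value set there. By Assumption \ref{as:price}, $z_k\ge-\pi/\beta$ for all $k$. Also, $z$ vanishes on the basis of that moment, which contains $F$. By Lemma \ref{lem:inv}(i), at the start of every P-step of the round,
\begin{align}
z^\top x=\sum_{k\notin F}z_kx_k\ge-\pi X/\beta. \label{eq:lower}
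\end{align}
Immediately after the truncation, $x$ is supported on the basis, so $z^\top x=0$. Every P-step of the round has $\bar c_j<-\pi/2$. By \eqref{eq:cost} and Lemma \ref{lem:inv}(iii), it changes $z^\top x$ by
\begin{align*}
\theta\bar c_j<-\tau\pi/(2\kappa).
\end{align*}
Nothing else changes $x$ during the round. If the round has a $q$-th P-step, then \eqref{eq:lower} gives $(q-1)\tau\pi/(2\kappa)\le\pi X/\beta$. Hence $q\le1+2\kappa X/(\beta\tau)$.
\end{proof}

The third lemma is a small-ball estimate for one fixed basis.

\begin{lemma}\label{lem:ball}
Let $B_0$ and $B$ be bases that contain $F$, with $B_0$ being $\kappa$-bounded, and let $r=m-|F|$. Let $v_i$, $i\in B_0\setminus F$, be independent and uniform on $(0,K]$, and let the other entries of $v\in\R^n$ be zero. Then for every $S\subseteq B\setminus F$ with $|S|=q\ge1$ and every $\eta>0$,
\begin{align*}
\Pr\big(|(T^Bv)_i|\le\eta\ \text{ for all }i\in S\big)\le2^r\Big(\frac{2\eta n\kappa}{K}\Big)^q.
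\end{align*}
\end{lemma}

\begin{proof}
Let $R_0=B_0\setminus F$ and $R_1=B\setminus F$. The matrices $A_B^{-1}A_{B_0}$ and $A_{B_0}^{-1}A_B$ are inverse to each other. Both are block triangular, because their columns indexed by $F$ are unit vectors. Their remaining diagonal blocks,
\begin{align*}
M\equiv T^B_{R_1,R_0}\qquad\text{and}\qquad W\equiv T^{B_0}_{R_0,R_1},
\end{align*}
therefore satisfy $MW=I$. By the Cauchy--Binet formula,
\begin{align*}
1=\sum_{J\subseteq R_0,\ |J|=q}\det M_{S,J}\,\det W_{J,S}.
\end{align*}
The sum has at most $2^r$ terms, and $|\det W_{J,S}|\le(n\kappa)^q$ by Hadamard's inequality. Hence some $J$ satisfies $|\det M_{S,J}|\ge2^{-r}(n\kappa)^{-q}$.

Condition on the entries of $v$ outside $J$. Then $(T^Bv)_S$ equals $M_{S,J}v_J$ plus a constant, so its density is at most $K^{-q}/|\det M_{S,J}|$. The cube $[-\eta,\eta]^q$ has volume $(2\eta)^q$, and the claim follows.
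\end{proof}

The next lemma makes \eqref{eq:heur} precise. Its union bound ranges over all bases, so it does not matter how the path of the method depends on the random draws.

\begin{lemma}\label{lem:attempt}
Suppose that Assumption \ref{as:price} and \eqref{eq:K} hold, and consider one attempt in a call to $\Res$.
\begin{enumerate}
\item[(i)] The attempt has at most $L(1+4n^2\kappa^2K/\beta)$ P-steps.
\item[(ii)] Conditional on the past at its start, it aborts with probability at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\tau=1$ and $x^0=u$. Let $B$ be the basis at the start of any step of the attempt. Multiplying $A(x+s)=Au$ by $A_B^{-1}$ gives
\begin{align}
(T^Bu)_i=(x_i+s_i)+\sum_{k\notin B}T^B_{ik}(x_k+s_k),\qquad i\in B\setminus F. \label{eq:link}
\end{align}
By Lemma \ref{lem:inv}, $0\le x_k+s_k\le L+1$ for all $k\notin B$.

(i) Since $B$ is $\kappa$-bounded, \eqref{eq:link} implies
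\begin{align*}
x_i\le n\kappa K+n\kappa(L+1)\le2n\kappa K,\qquad i\in B\setminus F.
\end{align*}
Nonbasic values are at most $1$. Apply Lemma \ref{lem:steps} with $X=2n^2\kappa K$.

(ii) Condition on the past. This fixes $F$, $r$, and the $\kappa$-bounded basis $B_0$ at which the attempt starts. We may write $u_i=\lceil v_i\rceil$ with $v$ as in Lemma \ref{lem:ball}. Let $q\equiv\lfloor r/2\rfloor+1$, so that $q\le r<2q$.

Suppose the attempt aborts at the basis $B$. Then there is a set $S\subseteq B\setminus F$ of size $q$ with $0\le x_i\le1$ for all $i\in S$. For these $i$, the right-hand side of \eqref{eq:link} has at most $n$ terms, each at most $\kappa(L+1)$ in absolute value. Because $\|u-v\|_\infty\le1$,
\begin{align}
|(T^Bv)_i|\le n\kappa(L+2)\le3n\kappa L\qquad\text{for all }i\in S. \label{eq:small}
\end{align}
For fixed $(B,S)$, the event \eqref{eq:small} depends on $v$ alone. At most $n^r$ bases contain $F$, and for each there are at most $2^r$ sets $S$. By Lemma \ref{lem:ball} with $\eta=3n\kappa L$, the probability of an abort is at most
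\begin{align*}
(4n)^r\Big(\frac{6n^2\kappa^2L}{K}\Big)^q\le\Big(\frac{96n^4\kappa^2L}{K}\Big)^q\le\frac12,
\end{align*}
where we used $r<2q$ and \eqref{eq:K}.
\end{proof}

The last lemma justifies \eqref{eq:L}. It is a variant of a lemma of Goemans that appears in \citet{Radzik}. We include the short proof.

\begin{lemma}\label{lem:L}
Let $A$ be an integer matrix whose $m\times m$ minors are at most $\Delta$ in absolute value. For every $c\in\R^n$, a halving sequence has length at most $2n\log_2^2(4n\Delta)$.
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_\ell$ be a halving sequence. Each term equals $-c^\top d$ for an edge direction $d$ of some basis $B$. By Cramer's rule, $w=|\det A_B|\,d$ is an integer vector with $\|w\|_\infty\le\Delta$. The number $-c^\top w$ lies between the term and $\Delta$ times the term.

Let $g=\lceil\log_2(2\Delta)\rceil$ and keep the terms with indices $1,1+g,1+2g,\dots$. This gives $t\ge\ell/g$ integer vectors $w^1,\dots,w^t$ such that the positive numbers $a_k=-c^\top w^k$ satisfy $a_{k+1}\le a_k/2$. Each $a_k$ exceeds the sum of all later ones. The $2^t$ subset sums of the $a_k$ are therefore distinct, and so are those of the $w^k$. The latter are integer points of $[-t\Delta,t\Delta]^n$, so $2^t\le(3t\Delta)^n$.

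Put $\lambda=t/n$. Since $\log_2\lambda\le\lambda/2+1/10$ for all $\lambda>0$,
\begin{align*}
\lambda\le\log_2(3n\Delta)+\log_2\lambda\le\log_2(3n\Delta)+\lambda/2+1/10.
\end{align*}
Hence $t\le2n\log_2(4n\Delta)$. The claim follows from $\ell\le tg$ and $g\le\log_2(4n\Delta)$.
\end{proof}

\section{Bounds on the Total Number of Pivots}\label{app:rest}

\subsection{Proof of Corollary \ref{cor:KM}}

\begin{proof}
We count nondegenerate pivots by the argument of \citet{KM}, keeping track of $\beta$. Let $\gamma$ and $\omega$ be the largest and smallest positive entries of basic feasible solutions, so that $\rho=\gamma/\omega$. Let $x^*$ be an optimal vertex and let $z^*\ge0$ be the slack vector of an optimal dual solution. The gap of a feasible point $x$ is
\begin{align*}
G(x)\equiv c^\top(x-x^*)=(z^*)^\top x.
\end{align*}
At a basis with basic solution $x$ and current column $j$, Assumption \ref{as:price} gives
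\begin{align*}
G(x)=-\bar c^\top x^*\le m\gamma|\bar c_j|/\beta.
\end{align*}
A nondegenerate pivot lowers the objective by at least $\omega|\bar c_j|$. It therefore multiplies the gap by at most $1-\beta/(m\rho)$.

If $G(x)>0$, some $k$ with $x_k>0$ has $z^*_k\ge G(x)/(m\gamma)$. After $t\equiv1+\lfloor(m\rho/\beta)\ln(m\rho)\rfloor$ further nondegenerate pivots, every iterate $x'$ has $G(x')<G(x)/(m\rho)$. Then
\begin{align*}
x'_k\le G(x')/z^*_k<\omega,
\end{align*}
so $x'_k=0$ from that time on. This can happen only once for each $k$, so there are at most $nt$ nondegenerate pivots.

At most $nt+1$ vertices are visited. By Theorem \ref{thm:stall}, each accounts for at most $H(m)$ pivots in conditional expectation, including the pivot that leaves it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tol}}

\begin{proof}
Apply Lemma \ref{lem:inv} to the outermost call, which has $F=\emptyset$ and $\tau=\varepsilon/(L+1)$. The point $y=x+s$ is always feasible, and $y_k\le(L+1)\tau=\varepsilon$ for $k\notin B$.

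The call cannot abort because $h=m$. It cannot return because an unblocked column would give a ray in the bounded feasible region. It can therefore end only at a basis with $\bar c\ge0$, which gives \eqref{eq:output}.

We have $\|x\|_1\le\|y\|_1\le X$. By Lemma \ref{lem:steps}, the call has at most
\begin{align*}
P_0\equiv L\Big(1+\frac{2\kappa X(L+1)}{\beta\varepsilon}\Big)
\end{align*}
P-steps, and so it calls $\Res$ at most $P_0+1$ times. By the proof of Theorem \ref{thm:stall}, each such call ends almost surely and makes at most $H(m)-1$ pivots in conditional expectation. The expected total is at most $(P_0+1)H(m)$. Finally, $P_0+1\le6L^2\kappa X/(\beta\varepsilon)$ because $\varepsilon\le X$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:smooth}}

\begin{proof}
\textbf{Step 1.} We first show that the optimum is far from degenerate, by an isolation argument in the style of \citet{MVV}. Let $x^*$ minimize $(c^\top x,x_1,\dots,x_n)$ lexicographically over the feasible region. It is an optimal vertex.

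In the coordinates $x'=x-\xi$, the constraints read $Ax'=b^0$ and $x'\ge-\xi$. Fix $i$ and condition on the other entries of $\xi$. Suppose that the constraint $x'_i\ge-\xi_i$ is slack at the minimizer. By convexity, the minimizer is then also the lexicographic minimizer of the program without that constraint. That program does not involve $\xi_i$. Hence there is a number $t_i$, not depending on $\xi_i$, such that $x_i^*\in\{0,t_i+\xi_i\}$. It follows that
\begin{align*}
\Pr(0<x_i^*\le n\kappa\varepsilon)\le n\kappa\varepsilon\phi\le\alpha/n.
\end{align*}
Because $b$ has a density on $\R^m$, the vertex $x^*$ is almost surely nondegenerate. With probability at least $1-\alpha$, its support is therefore an optimal basis $B^*$, and $x_i^*>n\kappa\varepsilon$ for all $i\in B^*$.

\textbf{Step 2.} Suppose this event occurs. Let $(B,y)$ be the output, and put $z=\bar c^B\ge0$ and $z^*=\bar c^{B^*}\ge0$. Define $\ell_k=y_k$ for $k\notin B$ and $\ell_k=0$ for $k\in B$. By \eqref{eq:output}, $0\le\ell_k\le\varepsilon$ for all $k$.

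Let $w$ solve $Aw=b$ with $w_k=\ell_k$ for $k\notin B^*$. For $i\in B^*$,
\begin{align*}
w_i\ge x_i^*-(n-1)\kappa\varepsilon>\varepsilon\ge\ell_i.
\end{align*}
Thus $w-\ell$ is nonnegative with support exactly $B^*$, while $y-\ell$ is nonnegative and supported on $B$. Since $A(w-y)=0$,
\begin{align*}
0\le z^\top(w-\ell)=c^\top(w-y)=-(z^*)^\top(y-\ell)\le0.
\end{align*}
Hence $z$ vanishes on $B^*$, which forces $z=z^*$. The dual solution of $B$ is therefore optimal.

If the primal optimum is unique, nondegeneracy of $x^*$ implies $z_k^*>0$ for all $k\notin B^*$. Because $z$ vanishes on $B$, it follows that $B=B^*$.
\end{proof}

\end{document}
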